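\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,slashed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Lb{{\underline{L}}}
\def\nb{{\underline{n}}}
\def\ab{\underline{\alpha}}
\def\les{\lesssim}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\G{\mathcal{G}}
\def\Q{\mathcal{Q}}
\def\Z{\mathcal{Z}}
\def\B{\mathbf{B}}
\def\e{\mathbf{e}}
\def\Sp{{\mathbf{S}^2}}
\def\Lin{\mathrm{Lin}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[MKG at and below the critical weight]{On the decay of large Maxwell-Klein-Gordon fields\\ at and below the critical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
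For the massless Maxwell-Klein-Gordon equations on $\mathbb{R}^{3+1}$, pointwise decay of large solutions is known when the chargeless part of the data has finite energy with a weight $|x|^\gamma$, $\gamma>1$. The value $\gamma=1$ is scaling invariant. We prove decay at and below this value. The scalar field tends to zero uniformly with no weight at all, and at the rate $t^{-\gamma/2}$, up to logarithms, if $0<\gamma\le 1$. The Maxwell field decays uniformly if $\gamma>6/7$, and the derivative of the scalar field does so if $\gamma>8/9$. No charge is subtracted, and the bounds are polynomial in the size of the data.
\end{abstract}
\maketitle

A charged scalar field coupled to electromagnetism is expected to disperse, however large it is initially. This is called the final state conjecture in the work \cite{YY} of Yang-Yu, where it is proved for rapidly decaying data. In this paper we ask how little decay of the data is needed.

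\bigskip

Let $A$ be a real $1$-form on the Minkowski spacetime $\mathbb{R}^{3+1}$, with metric $\mathbf m=\la\cdot,\cdot\ra$ of signature $(-,+,+,+)$. Put $F=dA$, $D_\mu=\partial_\mu+iA_\mu$ and $\Box_A=D^\mu D_\mu$. For a complex function $f$, let $J[f]_\mu=\Im(f\,\overline{D_\mu f})$. The massless Maxwell-Klein-Gordon (MKG) equations read
\begin{equation}\label{MKG}
\nabla^\mu F_{\mu\nu}=-J_\nu,\qquad \Box_A\phi=0,\qquad J=J[\phi].
\end{equation}
They are invariant under gauge transformations and under the scaling $(A,\phi)\mapsto \lambda(A,\phi)(\lambda t,\lambda x)$. The weighted energy $\int|x|^\gamma(|F|^2+|D\phi|^2)dx$ is scaling invariant exactly when $\gamma=1$. The Coulomb tail $|F|\approx |x|^{-2}$ produced by a nonzero charge has this critical decay.

\bigskip

Global existence is due to Eardley-Moncrief \cite{EM} for regular data and to Klainerman-Machedon \cite{KM} for data of finite energy. For small data with $\gamma>1$, Lindblad-Sterbenz \cite{LS} obtained pointwise decay after removing the Coulomb tail; see also \cite{BMS,CKL}. In the same range, Yang proved decay of the energy flux for large data \cite{Y18}, and pointwise decay when only the scalar field is small \cite{Y16}.

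\medskip

For large data, Yang-Yu \cite{YY} showed that the solution peels like a linear wave. They assumed that $\gamma>6$ once a static multipole field is subtracted. The work closest to ours is that of Wei-Yang-Yu \cite{WYY}, who proved pointwise decay for large data whose chargeless part has weight $1<\gamma<2$. In both papers the constants are exponential in the weighted energy. To our knowledge, no pointwise decay was known for general large data with $\gamma\le1$.

\medskip

The restriction $\gamma>1$ is built into these arguments. It makes the chargeless part of the data small, in the scaling invariant sense, outside a large ball. If $\gamma=1$ the data may be large on every dyadic annulus, and if $\gamma<1$ their scaling invariant size may grow like a power of the radius. We treat this range by proving an a priori estimate which is \emph{polynomial} in that size.

\section{Introduction to the main result}

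The following conventions are in force.
\begin{itemize}
\item $(\phi,F)$ is a smooth solution of \eqref{MKG} on $\{t\ge0\}$. Smooth data of finite energy satisfying the constraints generate such a solution \cite{EM,KM}.
\item $f$ is an arbitrary smooth complex function and $G$ is an arbitrary smooth closed $2$-form.
\item $|\cdot|$ is the Euclidean norm of the Cartesian components. The symbols $\nabla^j$ and $D^j$ stand for all spacetime derivatives of order $j$.
\end{itemize}
In polar coordinates $(t,r,\vartheta)$ we set
\[
u=\tfrac12(t-r),\quad v=\tfrac12(t+r),\quad u_+=1+|u|,\quad v_+=1+v,\quad L=\partial_t+\partial_r,\quad \Lb=\partial_t-\partial_r .
\]
Let $e_1,e_2$ be an orthonormal frame of the spheres and $\slashed D$ the angular part of $D$. The null components of $F$ are
\[
\alpha_j=F(L,e_j),\qquad \ab_j=F(\Lb,e_j),\qquad \rho=\tfrac12F(\Lb,L),\qquad \sigma=F(e_1,e_2).
\]

\subsection{The main theorem}
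Let $\mathcal A_0=\{r\le2\}$ and $\mathcal A_m=\{2^m\le r\le2^{m+1}\}$ for $m\geq1$. We measure the data by
\begin{equation}\label{norm}
\E_{l,\gamma}=\sup_{m\ge0}\int_{\mathcal A_m}\Big[\sum_{j\le l}(1+r)^{(2j+1)\gamma}\big(|\nabla^jF|^2+|D^{j+1}\phi|^2\big)+(1+r)^{\gamma-2}|\phi|^2\Big](0,x)\,dx .
\end{equation}
Here $F$ is the full Maxwell field.

\begin{theorem}[\bf Main result]\label{main}
There are absolute constants $C,N$ with the following property. Let $0\le\gamma\le1$ and put
\[
w=|u|+v_+^{1-\gamma},\qquad P_l=C\log^N(e+v)\,(1+\E_{l,\gamma})\,v_+^{1-\gamma}.
\]
Then on $\{t\geq 0\}$ we have
\begin{equation}\label{decay}
\begin{gathered}
|\phi|\le \frac{P_1}{w^{1/2}v_+^{1/2}},\\
|\ab|\le \frac{P_2^5}{w^{3/2}v_+^{1/2}},\qquad |\rho|+|\sigma|\le \frac{P_2^5}{w\,v_+},\qquad |\alpha|\le \frac{P_2^5}{w^{1/2}v_+^{3/2}},\\
|D\phi|\le \frac{P_2^6}{w^{3/2}v_+^{1/2}},\qquad |D_L\phi|\le \frac{P_2^6}{w^{1/2}v_+^{3/2}}.
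\end{gathered}
\end{equation}
\end{theorem}

Up to logarithms, \eqref{decay} gives the following rates. The range of $\gamma$ for which the bound decays is shown in parentheses.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & |\phi| & |F| & |D\phi|\\ \hline
\text{everywhere} & v_+^{-\gamma/2}\ \ (\gamma>0) & v_+^{3-7\gamma/2}\ \ (\gamma>\frac67) & v_+^{4-9\gamma/2}\ \ (\gamma>\frac89)\\ \hline
|u|\gtrsim v & v_+^{-\gamma}\ \ (\gamma>0) & v_+^{3-5\gamma}\ \ (\gamma>\frac35) & v_+^{4-6\gamma}\ \ (\gamma>\frac23)
\end{array}
\]
For the scalar field, the weight can be dropped altogether.

\begin{theorem}[\bf Data without weights]\label{unweighted}
If $\int_{\mathbb R^3}\big(|F|^2+|D\phi|^2+|D^2\phi|^2+(1+r)^{-2}|\phi|^2\big)(0,x)\,dx$ is finite, then
\[
\lim_{t\to\infty}\ \sup_{x\in\mathbb R^3}|\phi(t,x)|=0 .
\]
\end{theorem}

Some comments are in order.

\begin{remark}
Time derivatives are included in \eqref{norm} only for convenience. Suppose that the corresponding norm of $(F,\phi,D_t\phi)$ with spatial derivatives is finite for $l=2$. Rescaling by $\lambda=2^{m\gamma}$ removes the weights of the derivatives on $\mathcal A_m$, and Sobolev's inequality then bounds the rescaled $\phi$, $D\phi$ and $F$ pointwise. By the equations, $\E_{2,\gamma}$ is bounded by a polynomial in the spatial norm.
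\end{remark}

\begin{remark}
A Coulomb tail has finite $\E_{2,1}$ norm. Hence the case $\gamma=1$ contains the data of \cite{YY} and \cite{WYY}, and it also allows large tails $F\sim r^{-2}$, $\phi\sim r^{-1}$ with angular dependence. For $\gamma<1$ the total charge can be infinite. An example is $A_j=0$, $\phi=(1+r^2)^{-1/2}$, $D_t\phi=i(1+r^2)^{-(3+\gamma)/4}$, with the radial electric field given by Gauss' law.
\end{remark}

\begin{remark}
The theorem is also new for the data of \cite{WYY}. For a weight $\gamma_1\in(1,2)$, the bound of \cite[Theorem 1.3]{WYY} on $\ab$ and $D_\Lb\phi$ is $u_+^{-2-\epsilon/2}v_+^{(1-\gamma_1+\epsilon)/2}$. Along outgoing cones it degenerates as $\gamma_1\to1$. Theorem \ref{main} with $\gamma=1$ gives
\[
\sup_x\big(|F|+|D\phi|\big)(t,x)\le C(1+\E_{2,1})^6(1+t)^{-1/2}\log^{N}(e+t)
\]
with new absolute constants $C,N$. This is faster for every $\gamma_1\in(1,2)$. The constant is polynomial in the data, and in particular in the charge.
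\end{remark}

\begin{remark}
The power $v_+^{-\gamma}$ for $\phi$ in the region $|u|\gtrsim v$ is optimal for every $\gamma$. Take $A=0$ and $\phi=r^{-1}(h(t+r)-h(t-r))$, where $h(s)=\sum_{m\ge3}h_0(2^{-m\gamma}(s-2^m))$ and $h_0\in C_c^\infty(-\frac14,\frac14)$ is real. Then $\E_{2,\gamma}<\infty$ and $\phi(2^m,0)=2h_0'(0)2^{-m\gamma}$. For $\gamma=1$, the same example shows that the power $v_+^{-2}$ for $D\phi$ is optimal.
\end{remark}

\subsection{An outline of the proof: difficulties and ideas}

\subsubsection{The structure of the proof}
We work in the compact region $\{t\ge0,\ v\le R\}$ with the multiplier
\[
X=(\ell+|u|)\Lb+(\ell+v)L,\qquad \ell=R^{1-\gamma}.
\]
Up to a logarithm, its energy has size $H\approx R^{1-\gamma}$. All tensors are measured in the rest frame of $X$ and in units of the length of $X$.
\begin{itemize}
\item[Step 1] We bound the flux through every backward light cone by $H$, and deduce that $\phi$ has size at most $H$.
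\item[Step 2] We let $\B$ be the size of the nonlinear term in Kirchhoff's formula. We bound $F$, $D\phi$ and the first order energies linearly in $\B$.
\item[Step 3] We prove an inequality of the form $\B\les H^{5/4}\B^{3/4}+H^{5/2}\B^{1/2}$, which gives $\B\les H^5$.
\end{itemize}

\subsubsection{Difficulties and key ideas}
\begin{enumerate}
\item Nothing is small, and Gronwall's inequality would cost $\exp(R^{1-\gamma})$. On a light cone, the quadratic terms are products of a tangential component, which the flux controls, and a transversal one. We use the supremum of the transversal factor only very close to the vertex. Elsewhere we use a trace inequality, which interpolates between the zeroth and first order energies. This produces a power of $\B$ less than one.

\item The gain in the wave zone is visible only in strongly boosted frames, which vary along the cone. Lemma \ref{geometry} compares these frames with only a logarithmic loss. In the covariant representation formula, the terms caused by the boost combine into a derivative along the generators.

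\item Our commutators do not control the angular derivatives with the right weight. The only term which would need such control is a square of tangential derivatives. It appears with a favourable sign in Kirchhoff's formula for $|\phi|^2$.
\end{enumerate}

Several tools are borrowed. The use of Kirchhoff's formula, the Cronstr\"om gauge and the null structure on cones goes back to \cite{EM}. Formula \eqref{KS} is the abelian case of the Kirchhoff-Sobolev formula of Klainerman-Rodnianski \cite{KR}. Weighted fluxes through backward cones were combined with such formulas in \cite{Y19,WYY}. Up to a time translation, $X$ is the endpoint of the fractional Morawetz fields of \cite{LS}, and its energy identity is of the type introduced in \cite{DR}. Commutation with quadratic conformal Killing fields was used for MKG in \cite{YY}. Deriving polynomial bounds from a sublinear inequality is familiar from the study of the growth of Sobolev norms \cite{Bo}.

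\subsection{Further discussions}
Theorem \ref{main} does not recover the faster rates which \cite{YY}, and for several components \cite{WYY}, obtain under their stronger hypotheses. In particular, we do not prove the linear rate $v_+^{-1}$ along outgoing cones, and we do not know whether it holds for large data with $\gamma\le1$. The thresholds $6/7$ and $8/9$ come from the exponents $5$ and $6$ in \eqref{decay}, and we do not claim that they are sharp.

\section{Preparations}

Until Section \ref{sec:proofs} we fix arbitrary numbers $0<\ell\le R$, and set
\[
\D=\D_R=\{t\ge0,\ v\le R\},\qquad \Lambda=\log(e+R/\ell).
\]
We write $U\les V$ if $U\le CV$, and $U\preceq V$ if $U\le C\Lambda^NV$. In both cases $C$ and $N$ are \emph{absolute} constants. They do not depend on $\ell$, $R$ or the solution.

\subsection{The multiplier vector field}
Define
\[
a=\ell+|u|,\qquad b=\ell+v,\qquad X=a\Lb+bL,\qquad \Omega=\sqrt{-\la X,X\ra}=2\sqrt{ab}.
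\]
Then $X=(2\ell+\max(t,r))\partial_t+\min(t,r)\partial_r$ is Lipschitz and timelike, and $0\le b-a\le r\le 2b$. On $\{t=0\}$ we have $X=\Omega\partial_t$ and $\Omega=2\ell+r$. Away from $\{u=0\}$,
\begin{equation}\label{nablaX}
\nabla_LX=L,\qquad \nabla_\Lb X=\operatorname{sgn}(u)\Lb,\qquad \nabla_{e_j}X=\frac{\min(t,r)}{r}\,e_j .
\end{equation}
Let $|\cdot|_X$ be the Euclidean norm of the components of a tensor in a Lorentz frame with time axis $X$. Up to absolute constants, it can be computed in the frame $(\sqrt{a/b}\,\Lb,\sqrt{b/a}\,L,e_1,e_2)$. Thus
\begin{equation}\label{Xnorm}
|F|_X\approx\sqrt{a/b}\,|\ab|+|\rho|+|\sigma|+\sqrt{b/a}\,|\alpha|,\qquad |\nabla X|_X\les1,\qquad |X\Omega|\le\Omega .
\end{equation}
A boost of rapidity $\eta$ has norm at most $2\cosh\eta$. Hence, for a constant vector $c$ and points $p,q$,
\begin{equation}\label{boost}
|c|_X\les\sqrt{b/a}\,|c|,\qquad |c|\les\sqrt{b/a}\,|c|_X,\qquad |c|_{X(q)}\le\frac{2|\la X(q),X(p)\ra|}{\Omega(q)\Omega(p)}\,|c|_{X(p)} .
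\end{equation}

Let $\beta(s)=\int_0^s(\ell+|s'|)^{-1}ds'$, $\tau=\frac12(\beta(v)+\beta(u))$ and $y=\frac12(\beta(v)-\beta(u))$. In the coordinates $(\tau,y,\vartheta)$,
\[
\mathbf m=\Omega^2(-d\tau^2+dy^2)+r^2d\vartheta^2,\qquad X=\partial_\tau,\qquad \D=\{\tau\ge0,\ y\ge0,\ \tau+y\le\beta(R)\},
\]
and $\beta(R)\le\Lambda$. For a function $g$ on $\D$ we put
\[
\|g\|^2=\|g\|_R^2=\sup_{s\geq 0}\int_{\D\cap\{\tau=s\}}|g|^2\,\Omega^2r^2\,dy\,d\vartheta .
\]
The slice $\{\tau=0\}$ is $\{t=0\}$, and the measure on it is $\Omega\,dx$. We shall often use
\begin{equation}\label{spacetime}
\int_\D|g_1g_2|\,dx\,dt\le\Lambda\|g_1\|\,\|g_2\| .
\end{equation}

\subsection{Backward light cones}
Let $p=(t_p,x_p)\in\D$ with $t_p>0$. For the geometric quantities above, a subscript $p$ denotes the value at $p$. The backward cone of $p$ is
\[
\N_p=\{p-\lambda n:\ n=(1,\omega),\ \omega\in\Sp,\ 0\le\lambda\le t_p\}\subset\D .
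\]
On $\N_p$ we define
\[
k=-\la X,n\ra>0,\qquad \kappa=\lambda k,\qquad z=\tau_p-\tau\in[0,\Lambda],\qquad d\mu=\lambda\,d\lambda\,d\omega,\qquad d\nu=\kappa\,d\mu .
\]
Integrals against $d\mu$ and $d\nu$ are taken over $\N_p$. Along a generator, $\partial_\lambda=-n$ and $\partial_\lambda z=k/\Omega^2$. For a Lipschitz vector field $V$, the divergence theorem in the solid cone $\mathcal J_p\subset\D$ reads
\begin{equation}\label{Stokes}
-\int\la V,n\ra\,\lambda\,d\mu=\int_{|x-x_p|\le t_p}V^0(0,x)\,dx+\int_{\mathcal J_p}\operatorname{div}V\,dx\,dt .
\end{equation}

\begin{lemma}\label{geometry}
On the part of $\N_p$ where $z\le1$ we have
\begin{equation}\label{near}
k\approx k|_{\lambda=0},\qquad \Omega\approx\Omega_p,\qquad z\approx\kappa/\Omega_p^2 .
\end{equation}
On the whole of $\N_p$ we have
\begin{equation}\label{far}
\Omega_p^2+\Omega\,\Omega_p+|\la X,X_p\ra|\preceq\kappa/z .
\end{equation}
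Finally, for $0<\varepsilon\le1$,
\begin{equation}\label{vertex}
\int_{z\le\varepsilon}z^{-2}\Omega^{-4}\,d\nu\les\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
All generators but at most one meet $\{u=0\}$ in a finite set, so we may use \eqref{nablaX} along them. Write $n=n^u\Lb+n^vL+\slashed n$, where $n^u,n^v\ge0$ and $|\slashed n|^2=4n^un^v$. Then $k=2(an^v+bn^u)$ and
\[
\partial_\lambda k=\la\nabla_nX,n\ra=4n^un^v\,\frac tr\,\mathbf 1_{\{u<0\}}\in[0,k^2/\Omega^2],\qquad |\partial_\lambda\Omega^2|\le2k .
\]
In other words, $0\le\partial_z\log k\le1$ and $|\partial_z\log\Omega|\le1$. This gives \eqref{near}. Since $\kappa$ increases with $\lambda$, it also gives
\begin{equation}\label{kappa}
\kappa\gtrsim\Omega_p^2\min(1,z).
\end{equation}

Let $q=(t,x)\in\N_p$. By continuity we may assume $r,r_p>0$. Let $\theta$ be the angle between $x$ and $x_p$, and $s=\sin^2(\theta/2)$. We have $u\le u_p$, $v\le v_p$ and, since $p-q$ is null, $(u_p-u)(v_p-v)=rr_ps$. Using $r\le2b$, we get
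\[
\kappa\ge-b\la L,p-q\ra=2b(u_p-u+r_ps)=2b(u_p-u)\Big(1+\frac{v_p-v}{r}\Big)\ge b_p(u_p-u).
\]
On the other hand,
\[
-\la X,X_p\ra=2(ab_p+a_pb)+2s(b-a)(b_p-a_p).
\]
Here $a\le a_p+u_p-u$, $b\le b_p$ and $s(b-a)(b_p-a_p)\le rr_ps\le b_p(u_p-u)$. Therefore
\[
\Omega\,\Omega_p\le-\la X,X_p\ra\le\Omega_p^2+4\kappa ,
\]
where the first inequality is the reversed Cauchy-Schwarz inequality. Together with \eqref{kappa} and $z\le\Lambda$, this proves \eqref{far}.

By \eqref{near}, the integral in \eqref{vertex} is comparable to $\iint_{z\le\varepsilon}k^{-1}d\lambda\,d\omega$. This is at most a constant times $\varepsilon\,\Omega_p^2\int_\Sp\la X_p,n\ra^{-2}d\omega=4\pi\varepsilon$.
\end{proof}

Let $\tilde e_1,\tilde e_2$ be orthonormal spatial vectors orthogonal to $\omega$, constant along each generator. Set
\[
\zeta_j=k^{-1}\la X,\tilde e_j\ra,\qquad E_0=\Omega^{-1}X,\qquad E_j=\tilde e_j+\zeta_jn\ \ (j=1,2),\qquad E_3=\Omega k^{-1}n .
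\]
The vectors $E_1,E_2,E_3$ are tangent to $\N_p$, and $(E_0,E_1,E_2,E_3-E_0)$ is a Lorentz frame with time axis $X$. We define the tangential norms and the fluxes by
\begin{align*}
|Df|_\N^2&=\sum_{j=1}^3|D_{E_j}f|^2, & |G|_\N^2&=\sum_{j=0}^2G(E_3,E_j)^2+G(E_1,E_2)^2,\\
\F_p[f]&=\int\big(|Df|_\N^2+\Omega^{-2}|f|^2\big)d\nu, & \F_p[G]&=\int|G|_\N^2\,d\nu .
\end{align*}
For the solution itself we use the abbreviations
\begin{equation}\label{PhiG}
\Phi=|F|_X+|D\phi|_X+\Omega^{-1}|\phi|,\qquad \G_0=|F|_\N+|D\phi|_\N+\Omega^{-1}|\phi|,\qquad \G=\G_0+|\phi|^2 .
\end{equation}

\subsection{Commutator vector fields and null structures}
Let $S=u\Lb+vL$ be the scaling field and $K_\mu=2\la\partial_\mu,S\ra S-\la S,S\ra\partial_\mu$. The set $\mathcal R=\{\min(2^m\ell,R):m\ge0\}$ has $O(\Lambda)$ elements. For $R'\in\mathcal R$ we put
\[
\Z_{R'}=\{\ell\partial_\mu,\ S,\ K_\mu/R'\ :\ 0\le\mu\le3\}.
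\]
Each $Z\in\Z_{R'}$ satisfies $\mathcal L_Z\mathbf m=2\chi\mathbf m$ with an affine function $\chi$. We write
\[
\phi_Z=D_Z\phi+\chi\phi,\qquad F_Z=\mathcal L_ZF .
\]

\begin{lemma}\label{fields}
(i) If $Z\in\Z_{R'}$, then $\Omega^{-1}|Z|_X+|\nabla Z|_X+|\chi|+|X\chi|\les1$ on $\D_{R'}$.

(ii) Every point of $\D$ lies in some $\D_{R'}$, $R'\in\mathcal R$, such that at this point $a\partial_\mu$, $bL$ and $X$ are linear combinations of the elements of $\Z_{R'}$ with coefficients $O(1)$.
\end{lemma}

\begin{proof}
We have $|S|_X\les\Omega$, $|\partial_\mu|_X\les b/\Omega$ and $\la S,S\ra=-4uv$. This gives (i) for $\ell\partial_\mu$ and $S$, and it gives $|K_\mu|_X\les b\,\Omega$. For $K_\mu$ we have $\chi=2\la\partial_\mu,S\ra$ and
\[
\nabla_YK_\mu=2\la\partial_\mu,Y\ra S+2\la\partial_\mu,S\ra Y-2\la S,Y\ra\partial_\mu .
\]
Hence $|\nabla K_\mu|_X+|\chi|+|X\chi|\les b\le2R'$, and (i) follows.

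For (ii), take the least $R'\in\mathcal R$ with $v\le R'$. If $R'=\ell$, then $a\le2\ell$. Otherwise $v\ge R'/2$, and we use $4uv\,\partial_\mu=K_\mu-2\la\partial_\mu,S\ra S$. This settles $a\partial_\mu$. The rest follows from $bL=S-u\Lb+\ell L$.
\end{proof}

Since $\Box Z=-2\nabla\chi$ and $[D_\mu,D_\nu]=iF_{\mu\nu}$, commuting the scalar equation gives
\begin{equation}\label{commphi}
\Box_A\phi_Z=2iF_{\mu\nu}Z^\nu D^\mu\phi+i\big(\nabla^\mu Z^\nu F_{\mu\nu}-J(Z)\big)\phi .
\end{equation}
The Hodge star on $2$-forms is conformally invariant, so $\nabla^\mu(F_Z)_{\mu\nu}=-(\mathcal L_ZJ+2\chi J)_\nu$. Explicitly,
\begin{equation}\label{commF}
\nabla^\mu(F_Z)_{\mu\nu}=-\Im\big(\phi_Z\overline{D_\nu\phi}+\phi\,\overline{D_\nu\phi_Z}\big)+Z^\mu F_{\mu\nu}|\phi|^2 .
\end{equation}

\begin{lemma}[Null structure]\label{null}
Let $V=S+2\delta\partial_t$ with $|\delta|\le3\ell$, and let $\iota_V$ denote contraction with $V$. Then on $\N_p$,
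\begin{equation}\label{nullF}
|\Box(\iota_VF)|_X+|\Box(\iota_V{}^*F)|_X\les\Omega\,\G\,\Phi .
\end{equation}
If $p\in\D_{R'}$ and $Z\in\Z_{R'}$, then also $|\Box_A\phi_Z|\les\Omega\,\G\,\Phi$ on $\N_p$.
\end{lemma}

\begin{proof}
The Maxwell equations give $\Box F=-dJ$. Hence
\[
\Box(\iota_VF)=-\iota_VdJ-2J,\qquad \Box(\iota_V{}^*F)=-\iota_V{}^*dJ,\qquad (dJ)_{\mu\nu}=2\Im(D_\mu\phi\overline{D_\nu\phi})-F_{\mu\nu}|\phi|^2 .
\]
Of two distinct vectors among $E_0,\dots,E_3$, at least one is tangent to the cone. Therefore $|dJ|_X\les|D\phi|_\N|D\phi|_X+|F|_X|\phi|^2$. As $|V|_X\les\Omega$, we obtain \eqref{nullF}.

For the last assertion, we expand
\[
D^\mu\phi\,\partial_\mu=-(D_{E_0}\phi)E_3+(D_{E_3}\phi)(E_3-E_0)+(D_{E_1}\phi)E_1+(D_{E_2}\phi)E_2 .
\]
It follows that $|F_{\mu\nu}Z^\nu D^\mu\phi|\les\Omega(|F|_\N|D\phi|_X+|F|_X|D\phi|_\N)$. The other terms in \eqref{commphi} are bounded by a constant times $|F|_X|\phi|+\Omega|\phi|^2|D\phi|_X$.
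\end{proof}

\subsection{Trace and energy inequalities}
We first restrict a function to a cone at the cost of half a derivative.

\begin{lemma}\label{trace}
Let $g$ be Lipschitz on $\D$, with $|Xg|\le g'$ almost everywhere. For $0<\varepsilon\le1$,
\[
\int(\varepsilon+z)^{-2}g^2\,d\nu\les\varepsilon^{-1}\|g\|\,\|g'\|+\varepsilon^{-2}\|g\|^2 .
\]
In particular, $\int g^2d\nu\preceq\|g\|\,\|g'\|+\|g\|^2$.
\end{lemma}

\begin{proof}
Apply \eqref{Stokes} to $V=(\varepsilon+\tau_p-\tau)^{-2}g^2X$, noting that $\tau\le\tau_p$ in $\mathcal J_p$. The initial term is at most $\varepsilon^{-2}\|g\|^2$. Since $X\tau=1$ and $|\operatorname{div}X|\les1$, the spacetime term is at most a constant times
\[
\int_0^\infty\Big[(\varepsilon+s)^{-2}\big(\|g\|\,\|g'\|+\|g\|^2\big)+(\varepsilon+s)^{-3}\|g\|^2\Big]ds .
\]
For the last statement, take $\varepsilon=1$ and use $z\le\Lambda$.
\end{proof}

The energy momentum tensor
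\[
T[f,G]_{\mu\nu}=G_{\mu\lambda}G_\nu{}^\lambda-\tfrac14\mathbf m_{\mu\nu}G_{\lambda\eta}G^{\lambda\eta}+\Re(\overline{D_\mu f}D_\nu f)-\tfrac12\mathbf m_{\mu\nu}\overline{D^\lambda f}D_\lambda f
\]
satisfies
\[
\nabla^\mu T[f,G]_{\mu\nu}=\Re(\overline{\Box_Af}D_\nu f)+\Q_\nu,\qquad \Q_\nu=F_{\nu\mu}J[f]^\mu+G_\nu{}^\lambda\nabla^\mu G_{\mu\lambda}.
\]
We set $\e[f,G]=|G|_X+|Df|_X+\Omega^{-1}|f|$, and we measure the data of $f$ by
\[
I_l[f]=\sum_{j\le l+1}\int_{r\le4R}\Omega^{2j-1}|D^jf|^2(0,x)\,dx .
\]

\begin{proposition}[Energy inequality]\label{energy}
We have
\[
\|\e[f,G]\|^2+\sup_{p\in\D}\big(\F_p[f]+\F_p[G]\big)\preceq I_0[f]+\int_{r\le2R}\Omega|G|^2(0,x)\,dx+\|\Omega\,\Box_Af\|^2+\int_\D|\Q(X)|\,dx\,dt .
\]
\end{proposition}

\begin{proof}
{\bf Step 1. The energy of $\psi=rf$.} Let
\begin{gather*}
e_+=\int_\Sp\big(|D_L\psi|^2+r^2|\alpha(G)|^2\big)d\vartheta,\qquad e_-=\int_\Sp\big(|D_\Lb\psi|^2+r^2|\ab(G)|^2\big)d\vartheta,\\
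e_0=\int_\Sp\big(|\slashed D\psi|^2+r^2\rho(G)^2+r^2\sigma(G)^2\big)d\vartheta,
\end{gather*}
and $\widetilde\Q(Y)=r^{-1}\Re(\overline{\Box_Af}D_Y\psi)+\Q(Y)$. In the null frame,
\begin{equation}\label{box}
r\Box_Af=-D_\Lb D_L\psi+\slashed D^2\psi+i\rho\psi=-D_LD_\Lb\psi+\slashed D^2\psi-i\rho\psi .
\end{equation}
Multiply the two expressions by $\overline{D_L\psi}$ and $\overline{D_\Lb\psi}$ respectively, take real parts and integrate over the sphere. Adding the $L$ and $\Lb$ components of the divergence of $T[0,G]$, we get
\[
\partial_ue_++\partial_ve_0+\frac2re_0=-2\int_\Sp r^2\widetilde\Q(L)\,d\vartheta,\qquad
\partial_ve_-+\partial_ue_0-\frac2re_0=-2\int_\Sp r^2\widetilde\Q(\Lb)\,d\vartheta .
\]
Multiply these by $2ab^2$ and $2a^2b$ and add. Since $2a\partial_u=\partial_\tau-\partial_y$ and $2b\partial_v=\partial_\tau+\partial_y$, the result is
\[
\partial_\tau\big(b^2e_++a^2e_-+2ab\,e_0\big)+\partial_y\big(a^2e_--b^2e_+\big)+\Omega^2\frac tr\mathbf 1_{\{u<0\}}e_0=-\int_\Sp\Omega^2r^2\widetilde\Q(X)\,d\vartheta .
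\]
We integrate this over $\D\cap\{\tau\le s\}$. There is no contribution from $\{y=0\}$, where $a=b$ and $e_+=e_-$. The contribution of $\{\tau+y=\beta(R)\}$ is nonnegative, and so is the third term on the left. With $\tilde\e=|G|_X+r^{-1}|D\psi|_X$, the first bracket is comparable to $\int_\Sp\tilde\e^2\,\Omega^2r^2d\vartheta$. Using \eqref{data1} on the initial slice, we obtain
\[
\|\tilde\e\|^2\les I_0[f]+\int_{r\le2R}\Omega|G|^2dx+\Lambda\|\Omega\,\Box_Af\|\,\|\tilde\e\|+\int_\D|\Q(X)| .
\]
The left side is finite, so $\|\tilde\e\|^2$ obeys the asserted bound.

{\bf Step 2. From $\psi$ to $f$.} Since $|dr|_X\les b/\Omega$ and $r\le2b$, we have $\e[f,G]\les\tilde\e+b|f|/(r\Omega)$. We claim that $y\le2\Lambda r/b$. This is clear if $r\ge b/2$. If $r\le b/2$, then $\ell+|s|\ge b/2$ on $[u,v]$, so that $y\le r/b$. As $\psi$ vanishes at $y=0$, Hardy's inequality gives on each slice
\[
\int\frac{b^2}{r^2}|\psi|^2dy\,d\vartheta\les\Lambda^2\int|D_{\partial_y}\psi|^2dy\,d\vartheta\le\Lambda^2\int\Omega^2|D\psi|_X^2\,dy\,d\vartheta .
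\]
Hence $\|\e[f,G]\|\preceq\|\tilde\e\|$.

{\bf Step 3. The fluxes.} Apply \eqref{Stokes} to $V^\mu=-T[f,G]^{\mu\nu}X_\nu$. The left side is
\[
\int T[f,G](E_0,E_3)\,d\nu=\frac12\int\big(|Df|_\N^2+|G|_\N^2\big)d\nu .
\]
By \eqref{Xnorm}, $|\operatorname{div}V|\les\e[f,G]^2+\Omega^2|\Box_Af|^2+|\Q(X)|$, which we integrate using \eqref{spacetime} and Step 2. Finally, we bound $\int\Omega^{-2}|f|^2d\nu$ by Lemma \ref{trace} with $g=\Omega^{-1}|f|$, for which $|Xg|\les\e[f,G]$.
\end{proof}

\subsection{The representation formula}
The data enter through the quantity
\[
\Lin_p[f]=\int_\Sp\big(t_p|Df|+|f|\big)(0,x_p-t_p\omega)\,d\omega .
\]
For a gauge invariant function $g$, we define $\Lin_p[g]$ and $I_l[g]$ with ordinary derivatives. Kirchhoff's formula then gives
\begin{equation}\label{Kirchhoff}
\Big|4\pi g(p)+\int\Box g\,d\mu\Big|\les\Lin_p[g].
\end{equation}
Here is the covariant counterpart.

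\begin{proposition}\label{representation}
For $p\in\D$ with $t_p>0$,
\[
\Omega_p|f(p)|\preceq\Omega_p\Lin_p[f]+\F_p[F]^{\frac12}\big(\F_p[f]+I_0[f]\big)^{\frac12}+\int z^{-1}\Omega^{-1}|\Box_Af|\,d\nu .
\]
\end{proposition}

\begin{proof}
The statement is gauge invariant, so we may use the Cronstr\"om gauge
\[
A_\nu(q)=\int_0^1s\,(q-p)^\mu F_{\mu\nu}(p+s(q-p))\,ds .
\]
On $\N_p$ we then have $D_n=-\partial_\lambda$, and the functions $\xi_j=\lambda A(\tilde e_j)$ satisfy
\begin{equation}\label{xi}
\partial_\lambda\xi_j=-\lambda F(n,\tilde e_j),\qquad \xi_j|_{\lambda=0}=0 .
\end{equation}
We use the first expression in \eqref{box} in polar coordinates centered at $x_p$. In these coordinates the radius is $\tilde r=\lambda$, and the null pair $(\Lb,L)$ becomes $(n,\nb)$ with $\nb=(1,-\omega)$. Let $\tilde\rho=\frac12F(n,\nb)$. We integrate against $d\lambda\,d\omega$. On each sphere, the covariant Laplacian of $f$ differs from $iA(\tilde e_j)D_{\tilde e_j}f$ by a divergence. Therefore, with summation over $j=1,2$,
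\begin{equation}\label{KS}
4\pi f(p)=\int_\Sp D_\nb(\tilde rf)\big|_{t=0}\,d\omega-\int\Box_Af\,d\mu+i\iint\big(\xi_jD_{\tilde e_j}f+\lambda\tilde\rho f\big)d\lambda\,d\omega .
\end{equation}
The first term is $O(\Lin_p[f])$. For the second we use $\Omega_p\,d\mu\preceq z^{-1}\Omega^{-1}d\nu$, which follows from \eqref{far}.

We rewrite the third term in the frame $E_0,\dots,E_3$. We have $D_{\tilde e_j}f=D_{E_j}f+\zeta_j\partial_\lambda f$ and
\[
F(E_3,E_0)=k^{-1}F(n,X)=\tilde\rho+\zeta_jF(n,\tilde e_j).
\]
In view of \eqref{xi},
\[
\xi_jD_{\tilde e_j}f+\lambda\tilde\rho f=\xi_jD_{E_j}f+\lambda F(E_3,E_0)f+\zeta_j\,\partial_\lambda(\xi_jf).
\]
Integrate the last term by parts in $\lambda$. There are no boundary terms, because $\xi_j=0$ at the vertex and $\zeta_j=0$ on $\{t=0\}$. Moreover $\partial_\lambda\zeta_j=-k^{-1}\la\nabla_nX,E_j\ra$, so $|\partial_\lambda\zeta_j|\les\Omega^{-1}$. Hence the third term of \eqref{KS} is at most a constant times
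\begin{equation}\label{third}
\Big(\iint\frac{|\xi|^2}{k\lambda^2}\,d\lambda\,d\omega\Big)^{\frac12}\F_p[f]^{\frac12}+\F_p[F]^{\frac12}\Big(\int\kappa^{-2}|f|^2d\nu\Big)^{\frac12}.
\end{equation}
By \eqref{far}, Hardy's inequality in $z$, and \eqref{xi},
\[
\Omega_p^2\iint\frac{|\xi|^2}{k\lambda^2}\,d\lambda\,d\omega=\iint\frac{\Omega_p^2\Omega^2}{\kappa^2}|\xi|^2dz\,d\omega\preceq\iint|\partial_z\xi|^2dz\,d\omega=\sum_{j=1}^2\int F(E_3,E_j)^2d\nu .
\]
By \eqref{far} and Lemma \ref{hardy},
\[
\Omega_p^2\int\kappa^{-2}|f|^2d\nu\preceq\int z^{-2}\Omega^{-2}|f|^2d\nu\les\F_p[f]+I_0[f].
\]
Inserting these two bounds into \eqref{third} completes the proof.
\end{proof}

\section{The a priori estimate 0: set-up and the scalar field}

We measure the data of the solution by
\[
\I_l=I_l[\phi]+\sum_{j\le l}\int_{r\le4R}\Omega^{2j+1}|\nabla^jF|^2(0,x)\,dx .
\]
This section and the next two are devoted to the following scaling invariant statement.

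\begin{proposition}\label{apriori}
Let $H\ge1$. If $\I_l\le H^{2l+1}$ for $l=0,1$, then on $\D$,
\begin{equation}\label{phibound}
\Omega|\phi|\preceq H .
\end{equation}
If in addition $\I_2\le H^5$, then on $\D$,
\begin{equation}\label{Fbound}
\Omega^2|F|_X\preceq H^5,\qquad \Omega\big(a|D\phi|+b|D_L\phi|\big)\preceq H^6 .
\end{equation}
\end{proposition}

By continuity, it is enough to prove pointwise bounds at points with $t_p>0$. For $(f,G)=(\phi,F)$, the equations \eqref{MKG} give $\Box_Af=0$ and $\Q=0$. Proposition \ref{energy} and Lemma \ref{hardy} yield
\begin{equation}\label{zeroth}
\|\Phi\|^2+\int\G_0^2\,d\nu+\int z^{-2}\Omega^{-2}|\phi|^2d\nu\preceq\I_0\qquad\text{for all } p\in\D .
\end{equation}
Proposition \ref{representation} now gives
\begin{equation}\label{phiprecise}
|\phi(p)|\preceq\Lin_p[\phi]+\Omega_p^{-1}\I_0 .
\end{equation}
Since $\Omega_p\le2b_p$, estimate \eqref{data2} shows that $\Omega_p\Lin_p[\phi]\preceq(\I_0\I_1)^{1/4}\le H$. This proves \eqref{phibound}.

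\section{The a priori estimate 1: the bootstrap quantity and first order estimates}

From now on $\I_l\le H^{2l+1}$ for $l\le2$. With the notation \eqref{PhiG}, define
\[
\boxed{\ \B=H^2+\sup_{p\in\D,\ t_p>0}\int z^{-1}\,\G\,\Phi\,d\nu .\ }
\]
This number is finite. Indeed, the solution is smooth on the compact set $\D$, and $z^{-1}d\nu\les(\Omega_p^2+\kappa)d\mu$ by \eqref{near}.

\subsection{Pointwise estimate of the Maxwell field}

\begin{proposition}\label{Fpoint}
On $\D$ we have $\Omega^2|F|_X\preceq\B$.
\end{proposition}

\begin{proof}
Given $p$, choose $\delta\in\{\ell,3\ell\}$ with $|u_p+\delta|\ge\ell$. Then $|u_p+\delta|\approx a_p$. The field $V=S+2\delta\partial_t=(u+\delta)\Lb+(v+\delta)L$ therefore satisfies $|\la V,V\ra|\approx\Omega_p^2$ at $p$. We use the algebraic identity
\[
\la V,V\ra F=V^\flat\wedge\iota_VF\pm{}^*(V^\flat\wedge\iota_V{}^*F),
\]
in which the sign plays no role. It shows that $\Omega_p|F(p)|_X\les|\iota_VF(p)|_X+|\iota_V{}^*F(p)|_X$. So it suffices to prove $\Omega_p|g(p)|\preceq\B$ for $g=F(V,c)$ and $g={}^*F(V,c)$, where $c$ is a constant vector with $|c|_{X(p)}\le1$.

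We apply \eqref{Kirchhoff}. By \eqref{nullF}, \eqref{boost} and \eqref{far},
\[
\Omega_p\int|\Box g|\,d\mu\les\int|\la X,X_p\ra|\,\G\,\Phi\,d\mu\preceq\int z^{-1}\G\,\Phi\,d\nu\le\B .
\]
Write $g=c^\mu g_\mu$. By \eqref{boost}, $\Omega_p|c|\les b_p$. On $\{t=0\}$ we have $|V|\les\Omega$, so that $I_l[g_\mu]\les\I_{l+1}$. Hence \eqref{data2} gives $\Omega_p\Lin_p[g]\preceq(\I_1\I_2)^{1/4}\le H^2\le\B$.
\end{proof}

\subsection{Estimates of the commuted fields}

\begin{proposition}\label{first}
Let $R'\in\mathcal R$ and $Z\in\Z_{R'}$. Then
\[
\big\||D\phi_Z|_X\big\|_{R'}\preceq H^{\frac12}\B,\qquad \sup_{\D_{R'}}\Omega|\phi_Z|\preceq H\B,\qquad \big\||F_Z|_X\big\|_{R'}\preceq H^{\frac32}\B .
\]
\end{proposition}

\begin{proof}
We use the results of Section 2 and of the appendix with $R'$ in place of $R$. This changes neither $X$ nor $\tau$, and it does not increase $\Lambda$. On $\{t=0,\ r\le4R'\}$ we have $|\nabla^jZ|\les\Omega^{1-j}$. Therefore
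\begin{equation}\label{dataZ}
I_0[\phi_Z]+\int_{r\le2R'}\Omega|F_Z|^2dx\les H^3,\qquad I_1[\phi_Z]\les H^5 .
\end{equation}

{\bf Step 1. The energy of $\phi_Z$.} By Lemma \ref{fields}, $|\phi_Z|\les\Omega\Phi$. From \eqref{commphi}, \eqref{phibound} and Proposition \ref{Fpoint} we get
\[
\Omega|\Box_A\phi_Z|\les\Omega^2\big(|F|_X+|\phi|^2\big)\Phi\preceq\B\,\Phi .
\]
For $(f,G)=(\phi_Z,0)$ we also have
\[
|\Q(X)|\les\Omega|F|_X|\phi_Z||D\phi_Z|_X\preceq\B\,\Phi\,|D\phi_Z|_X .
\]
Let $U=\|\e[\phi_Z,0]\|_{R'}$, which is finite. Proposition \ref{energy}, \eqref{spacetime} and \eqref{zeroth} give
\[
U^2+\sup_{p\in\D_{R'}}\F_p[\phi_Z]\preceq H^3+H\B^2+H^{\frac12}\B\,U .
\]
Since $\B\ge H^2$, the left side is $\preceq H\B^2$.

{\bf Step 2. The supremum of $\phi_Z$.} Apply Proposition \ref{representation} to $f=\phi_Z$. We bound its first term by \eqref{data2} and \eqref{dataZ}, its second by \eqref{zeroth} and Step 1, and its third by Lemma \ref{null}. This gives
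\[
\Omega_p|\phi_Z(p)|\preceq H^2+H^{\frac12}\big(H\B^2+H^3\big)^{\frac12}+\B\les H\B .
\]

{\bf Step 3. The energy of $F_Z$.} By \eqref{commF}, \eqref{phibound} and Step 2,
\[
\Omega|\operatorname{div}F_Z|_X\preceq H\B\,\Phi+H|D\phi_Z|_X+H^2\Phi .
\]
The norm $\|\cdot\|_{R'}$ of the right side is $\preceq H^{3/2}\B$. Let $U'=\||F_Z|_X\|_{R'}$. Proposition \ref{energy} for $(f,G)=(0,F_Z)$ gives $U'^2\preceq H^3+H^{3/2}\B\,U'$, and the last estimate follows.
\end{proof}

Combining the second estimate with \eqref{phibound} and Lemma \ref{fields}(ii), we obtain on $\D$
\begin{equation}\label{Dphipoint}
\Omega\big(a|D\phi|+b|D_L\phi|+|D_X\phi|\big)\preceq H\B .
\end{equation}

\section{The a priori estimate 2: closing the argument}

\subsection{The transversal components}
Let $\Psi=|F|_X+\Omega^{-1}|D_X\phi|+\Omega^{-1}|\phi|$. On each cone $\N_p$,
\begin{equation}\label{split}
\G_0\les\Phi\les\Psi+|D\phi|_\N .
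\end{equation}

\begin{lemma}\label{transversal}
For all $p\in\D$,
\[
\int\Phi^2d\nu\preceq H^2\B,\qquad \int z^{-2}\Psi^2d\nu\preceq(H\B)^{\frac32}.
\]
\end{lemma}

\begin{proof}
By \eqref{zeroth} and \eqref{split}, it suffices to treat $g_1=|F|_X$ and $g_2=\Omega^{-1}|D_X\phi|$. Both are Lipschitz. By \eqref{Xnorm}, almost everywhere,
\[
|Xg_1|\les\Phi+|\nabla_XF|_X,\qquad |Xg_2|\les\Phi+\Omega^{-1}|X^\mu X^\nu D_\mu D_\nu\phi| .
\]
At a given point, expand $X$ in the fields $Z\in\Z_{R'}$ as in Lemma \ref{fields}(ii). Part (i) of that lemma gives $|\nabla_ZF-F_Z|_X\les|F|_X$ and
\[
X^\mu Z^\nu D_\mu D_\nu\phi=D_X\phi_Z-D_{\nabla_XZ}\phi-\chi D_X\phi-(X\chi)\phi=D_X\phi_Z+O(\Omega\Phi).
\]
Consequently
\[
|Xg_1|\les g_1':=\Phi+\sum_{R',Z}\mathbf 1_{\D_{R'}}|F_Z|_X,\qquad |Xg_2|\les g_2':=\Phi+\sum_{R',Z}\mathbf 1_{\D_{R'}}|D\phi_Z|_X .
\]
The sums have $O(\Lambda)$ terms. By \eqref{zeroth} and Proposition \ref{first},
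\[
\|g_1\|^2+\|g_2\|^2\preceq H,\qquad \|g_1\|\,\|g_1'\|\preceq H^2\B,\qquad \|g_2\|\,\|g_2'\|\preceq H\B .
\]
The first assertion now follows from Lemma \ref{trace}.

For the second, we divide the cone at $z=\varepsilon\le1$. Where $z\le\varepsilon$, we use \eqref{vertex} and the bounds $\Omega^2g_1\preceq\B$ and $\Omega^2g_2\preceq H\B$ of Proposition \ref{Fpoint} and \eqref{Dphipoint}. Where $z\ge\varepsilon$, we use Lemma \ref{trace}. We obtain
\begin{align*}
\int z^{-2}g_1^2\,d\nu&\preceq\varepsilon\B^2+\varepsilon^{-1}H^2\B+\varepsilon^{-2}H,\\
\int z^{-2}g_2^2\,d\nu&\preceq\varepsilon H^2\B^2+\varepsilon^{-1}H\B+\varepsilon^{-2}H .
\end{align*}
Take $\varepsilon=H\B^{-1/2}$ in the first line and $\varepsilon=(H\B)^{-1/2}$ in the second. Since $\B\ge H^2\ge1$, both choices are allowed, and both right sides are $\les(H\B)^{3/2}$.
\end{proof}

By the Cauchy-Schwarz inequality and \eqref{zeroth}, the lemma implies
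\begin{equation}\label{mixed}
\int z^{-1}\G_0\Psi\,d\nu\preceq H^{\frac54}\B^{\frac34}.
\end{equation}

\subsection{The tangential components}

\begin{lemma}\label{tangential}
For all $p\in\D$ we have $\displaystyle\int z^{-1}|D\phi|_\N^2\,d\nu\preceq H^2+H^{\frac54}\B^{\frac34}$.
\end{lemma}

\begin{proof}
The part $\{z\ge1\}$ is controlled by \eqref{zeroth}. By \eqref{near}, the rest is at most a constant times $\Omega_p^2\int|D\phi|_\N^2d\mu$. Since $\Box_A\phi=0$, we have
\[
\tfrac12\Box|\phi|^2=\overline{D^\mu\phi}D_\mu\phi=|D\phi|_\N^2-2\Re\big(D_{E_3}\phi\,\overline{D_{E_0}\phi}\big).
\]
Apply \eqref{Kirchhoff} to $g=|\phi|^2$ and drop the nonnegative term $4\pi|\phi(p)|^2$. With \eqref{far}, this gives
\[
\Omega_p^2\int|D\phi|_\N^2\,d\mu\preceq\Omega_p^2\Lin_p[|\phi|^2]+\int z^{-1}\G_0\Psi\,d\nu .
\]
On the sphere $\N_p\cap\{t=0\}$ we have $r\ge2|u_p|$, and hence $\Omega_p^2\le2b_p\Omega$. By \eqref{phibound} and \eqref{data2},
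\[
\Omega_p^2\Lin_p[|\phi|^2]\les\sup_\D(\Omega|\phi|)\;b_p\Lin_p[\phi]\preceq H^2 .
\]
We conclude by \eqref{mixed}.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
By \eqref{split},
\[
\G\,\Phi\les\G_0\Psi+|D\phi|_\N^2+|\phi|^2\Phi .
\]
The first two terms have just been estimated. For the third, \eqref{phibound}, \eqref{zeroth} and Lemma \ref{transversal} give
\[
\int z^{-1}|\phi|^2\Phi\,d\nu\preceq H\Big(\int z^{-2}\Omega^{-2}|\phi|^2d\nu\Big)^{\frac12}\Big(\int\Phi^2d\nu\Big)^{\frac12}\preceq H^{\frac52}\B^{\frac12}.
\]
Taking the supremum over $p$, we arrive at
\[
\B\preceq H^2+H^{\frac54}\B^{\frac34}+H^{\frac52}\B^{\frac12}.
\]
As $\B$ is finite, Young's inequality yields $\B\preceq H^5$. Now \eqref{Fbound} follows from Proposition \ref{Fpoint} and \eqref{Dphipoint}. \qed

\section{The decay estimates}\label{sec:proofs}

It remains to choose $\ell$ and $R$.

\subsection{Proof of Theorem \ref{main}}
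Given $p$, take $R=1+v_p$ and $\ell=R^{1-\gamma}$. Then $1\le\ell\le R$ and $\Lambda\les\log(e+v_p)$. At $p$ we have
\[
a=w,\qquad b\approx v_+,\qquad \Omega\approx(wv_+)^{\frac12}.
\]
On $\{t=0,\ r\le4R\}$,
\[
\Omega=2\ell+r\les R^{1-\gamma}(1+r)^\gamma,\qquad \Omega^{-1}\le(1+r)^{-1}\les R^{1-\gamma}(1+r)^{\gamma-2}.
\]
This ball meets $O(\log(e+R))$ of the sets $\mathcal A_m$. Therefore
\[
\I_l\les\log(e+R)\,R^{(2l+1)(1-\gamma)}\,\E_{l,\gamma},\qquad l=0,1,2 .
\]
So \eqref{phibound} applies with $H=C\log(e+R)(1+\E_{1,\gamma})R^{1-\gamma}$. Likewise \eqref{Fbound} applies with $\E_{2,\gamma}$ in place of $\E_{1,\gamma}$. Evaluating these bounds at $p$ and using \eqref{Xnorm}, we obtain \eqref{decay}. \qed

\subsection{Proof of Theorem \ref{unweighted}}
Let $\mathfrak e=(|F|^2+|D\phi|^2+(1+r)^{-2}|\phi|^2)(0,\cdot)$. Fix $0<\delta\le1$. For $p$ with $t_p\ge1/\delta$, take $R=v_p\ge t_p/2$ and $\ell=\delta R$. Then $\Lambda=\log(e+1/\delta)$ and $\Omega_p\ge2\delta^{1/2}R$. Also $\Omega\ge1+r$ on $\{t=0\}$, so that $\I_0\le\int_{r\le4R}(2\delta R+r)\mathfrak e\,dx$. Estimate \eqref{phiprecise} becomes
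\begin{equation}\label{limit}
|\phi(p)|\le C\log^N(e+1/\delta)\Big(\Lin_p[\phi]+\delta^{\frac12}\int\mathfrak e\,dx+\delta^{-\frac12}\int_{r\le4R}\frac rR\,\mathfrak e\,dx\Big).
\end{equation}
By dominated convergence, the last integral tends to zero as $t_p\to\infty$, uniformly in $x_p$.

The same holds for $\Lin_p[\phi]$. To see this, let $r_1\ge1$, and let $\eta$ be a standard cutoff which vanishes for $r\le r_1$ and equals $1$ for $r\ge2r_1$. Apply the second inequality of \eqref{spheres} to $\eta|D\phi|$. Apply also the Sobolev inequalities $\|g\|_{L^\infty}\les\|g\|_{L^6}+\|\nabla g\|_{L^6}$ and $\|g\|_{L^6}\les\|\nabla g\|_{L^2}$ to bound $\eta|\phi|$. We find that the points with $r\ge2r_1$ contribute to $\Lin_p[\phi]$ at most
\[
C\Big(\int_{r\ge r_1}\big(\mathfrak e+|D^2\phi|^2\big)dx\Big)^{\frac12},
\]
which is small for large $r_1$. The remaining directions $\omega$ have measure $O(r_1^2/t_p^2)$, and the data are bounded on $\{r\le2r_1\}$. For fixed $r_1$, their contribution is therefore $O(1/t_p)$.

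It follows from \eqref{limit} that
\[
\limsup_{t\to\infty}\ \sup_x|\phi(t,x)|\le C\delta^{\frac12}\log^N(e+1/\delta)\int\mathfrak e\,dx .
\]
Letting $\delta\to0$ finishes the proof. \qed

\appendix

\section{Tool kit}

We use freely the diamagnetic inequality $|\nabla|f||\le|Df|$, also for the tensors $D^jf$.

\subsection{Inequalities on the initial slice}
Let $g\in H^1(\mathbb R^3)$. Integrating from infinity along the rays issuing from $x_p$, we obtain
\begin{equation}\label{spheres}
t_p\int_\Sp|g(x_p-t_p\omega)|^2d\omega\le\int|\nabla g|^2dx,\qquad t_p^2\int_\Sp|g(x_p-t_p\omega)|^2d\omega\le2\int|g||\nabla g|\,dx .
\end{equation}

\begin{lemma}
Let $p\in\D$ with $t_p>0$. Then
\begin{gather}
\int_{r\le2R}\Omega r^{-2}|f|^2(0,x)\,dx+t_p\int_\Sp\big(\Omega|f|^2\big)(0,x_p-t_p\omega)\,d\omega\les I_0[f],\label{data1}\\
b_p\Lin_p[f]\preceq\big(I_0[f]\,I_1[f]\big)^{\frac14}.\label{data2}
\end{gather}
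\end{lemma}

\begin{proof}
All functions are evaluated on $\{t=0\}$. The sphere $\N_p\cap\{t=0\}$ lies in $\{r\le2R\}$. Let $\eta$ be a cutoff equal to $1$ for $r\le2R$ and to $0$ for $r\ge4R$, with $|\nabla\eta|\les\Omega^{-1}$. For $g=\eta\,\Omega^{1/2}|f|$ we have $\int|\nabla g|^2dx\les I_0[f]$. Hardy's inequality in $\mathbb R^3$ and the first inequality of \eqref{spheres} give \eqref{data1}.

Put $U=(I_0[f]I_1[f])^{1/4}$. The second inequality of \eqref{spheres}, with $g=\eta\,\Omega|Df|$, gives
\[
t_p^2\int_\Sp\Omega^2|Df|^2d\omega\les U^2 .
\]
On the unit ball, the Gagliardo-Nirenberg and Sobolev inequalities give
\[
\|f\|_{L^\infty}^2\les\|f\|_{L^6}\big(\|f\|_{L^6}+\|Df\|_{L^6}\big)\les\sum_{j\le1}\|D^jf\|_{L^2}\sum_{j\le2}\|D^jf\|_{L^2}.
\]
For $|x|\le2R$, we rescale this to the ball with center $x$ and radius $\Omega(x)/4$. That ball lies in $\{r\le3R\}$, and $\Omega\approx\Omega(x)$ on it. We get $\Omega(x)|f(x)|\les U$. By the Cauchy-Schwarz inequality, the two bounds imply
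\[
\Lin_p[f]\les U\Big(\int_\Sp\Omega^{-2}(0,x_p-t_p\omega)\,d\omega\Big)^{\frac12}.
\]
Let $\theta$ be the angle between $x_p$ and $\omega$, and $s=\sin^2(\theta/2)$. Then $|x_p-t_p\omega|^2\ge4v_p^2s$. So the last integral is at most $\pi\int_0^1(\ell^2+v_p^2s)^{-1}ds\les\Lambda b_p^{-2}$. This proves \eqref{data2}.
\end{proof}

\subsection{A Hardy inequality on backward cones}

\begin{lemma}\label{hardy}
For $p\in\D$ with $t_p>0$ we have $\displaystyle\int z^{-2}\Omega^{-2}|f|^2d\nu\les\F_p[f]+I_0[f]$.
\end{lemma}

\begin{proof}
Only the part $\{z\le\frac12\}$ needs an argument. Let $g=\eta(z)|f|$, where $\eta$ is a fixed cutoff equal to $1$ for $z\le\frac12$ and to $0$ for $z\ge1$. Along each generator, integration by parts gives
\[
\int_0^{t_p}g^2d\lambda\le2t_p\,g^2\big|_{\lambda=t_p}+4\int_0^{t_p}\lambda^2|\partial_\lambda g|^2d\lambda,\qquad |\partial_\lambda g|\les\frac k\Omega\big(|D_{E_3}f|+\Omega^{-1}|f|\big)\mathbf 1_{\{z\le1\}} .
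\]
Multiply the first inequality by $\Omega_p^2/k|_{\lambda=0}$ and integrate in $\omega$. By \eqref{near}, the left side is comparable to $\int z^{-2}\Omega^{-2}g^2d\nu$, and the last term is $\les\F_p[f]$. The boundary term vanishes unless $\tau_p\le1$. In that case $k|_{\lambda=0}\approx k|_{\lambda=t_p}=\Omega|_{\lambda=t_p}\approx\Omega_p$. The boundary term is then comparable to at most $t_p\int_\Sp\Omega|f|^2d\omega$, which is controlled by \eqref{data1}.
\end{proof}

\end{document}
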